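\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
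\renewcommand{\ge}{\geqslant}

\title{Sharp optimality criteria for Bass martingales in $\Rd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Between irreducible marginals, the solution of the martingale Benamou--Brenier problem is a Bass martingale. The converse was recently shown to fail in dimension $d\ge2$.

We give a necessary and sufficient condition for a Bass martingale to be optimal and derive two sharp criteria from it. The first is an integral test for the tail $T$ of the Bass measure. A square-integrable Bass martingale is optimal if $\int^\infty R^{-3}T(R)^{-1}\,dR=\infty$, and every tail bound for which this integral converges admits a counterexample. We find the corresponding test in $L^p$ for all $1<p\le\infty$. For bounded martingales it depends on the dimension, through the exponent $(d+1)/2$. The second criterion involves only the marginals: every Bass martingale from $\mu$ to $\nu$ is optimal if $\mu\le\nu$ outside a compact subset of the relative interior of $\conv\supp\nu$, whereas $\mu\le(1+\varepsilon)\nu$ does not suffice.
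\end{abstract}

\maketitle

\section{Introduction}

Brenier's theorem \cite{Br91} has two halves. Optimal maps for the quadratic cost are gradients of convex functions, and gradients of convex functions are optimal. The second half is what allows one to recognize a solution, however it was found. This article concerns the second half of the corresponding theorem for martingales.

\subsection{Stretched Brownian motion and Bass martingales}

Let $\mu,\nu\in\PP_2(\Rd)$ be in convex order. \emph{Stretched Brownian motion} is the martingale, unique in law, which maximizes $\E\int_0^1\operatorname{tr}\sigma_t\,dt$ among all martingales $dM_t=\sigma_t\,dB_t$ with $M_0\sim\mu$ and $M_1\sim\nu$. By \cite[Theorem 2.2]{BBHK}, this martingale Benamou--Brenier problem has the same value as the static problem
\begin{equation}\label{primal}
P(\mu,\nu):=\sup_{\pi\in\MT(\mu,\nu)}J(\pi),\qquad J(\pi):=\int\MCov(\pi_x,\gamma)\,\mu(dx).
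\end{equation}
Here $\MT(\mu,\nu)$ is the set of martingale couplings, $\gamma$ is the standard Gaussian law, and $\MCov$ is the maximal covariance. Problem \eqref{primal} has a finite value as soon as $\nu$ has a moment of some order $p>1$.

\begin{definition}
Let $1<p\le\infty$, let $B$ be a Brownian motion in $\Rd$ with $B_0\sim\alpha$, and let $v\colon\Rd\to\R$ be convex with $\nabla v(B_1)\in L^p$. The process
\[
M_t:=\E[\nabla v(B_1)\mid B_t],\qquad 0\le t\le1,
\]
is the \emph{Bass martingale in $L^p$} with potential $v$ and \emph{Bass measure} $\alpha$. It is \emph{optimal} if $\kappa:=\Law(M_0,M_1)$ solves \eqref{primal} for its own marginals.
\end{definition}

Since $J(\kappa)=\E\ip{M_1-M_0}{B_1-B_0}$, a Bass martingale in $L^2$ is optimal exactly when it is a stretched Brownian motion.

A pair $(\mu,\nu)$ is \emph{irreducible} if, whenever $\mu(A)>0$ and $\nu(A')>0$, some martingale coupling charges $A\times A'$. The main theorem of Backhoff-Veraguas, Beiglb\"ock, Schachermayer and Tschiderer \cite[Theorem 1.3]{BBST} states that, for irreducible pairs in $\PP_2(\Rd)$,
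\begin{equation}\label{equiv}
M\text{ is stretched Brownian motion}\quad\Longleftrightarrow\quad M\text{ is a Bass martingale}.
\end{equation}
The implication ``$\Rightarrow$'' is proved in \cite[Corollary 7.7]{BBST}. Beiglb\"ock, Hasenbichler and Pammer \cite{BHP} have since shown that ``$\Leftarrow$'' is false for $d\ge2$, even for compactly supported marginals. They also show that it holds if the conjugate $\psi:=v^*$ is $\nu$-integrable. This is the case if $M_1\in L^p$ and $B_0\in L^q$ with $1/p+1/q=1$. It is also the case if $\mu$ is carried by a compact subset of
\[
I:=\operatorname{ri}\conv\supp\nu .
\]
Our aim is to determine how far \eqref{equiv} extends beyond integrable potentials.

\subsection{Structure of stretched Brownian motion}

Following \cite{BHP}, we define the \emph{Jensen gap} of a $\mu$-a.e.\ finite convex function $f$ along $\pi\in\MT(\mu,\nu)$ by
\[
D_\pi(f):=\int\Big(\int f\,d\pi_x-f(x)\Big)\,\mu(dx)\in[0,\infty].
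\]
For Lipschitz $f$ it equals $\int f\,d(\nu-\mu)$. The following form of \eqref{equiv} holds for all irreducible pairs.

\begin{theorem}\label{thm:exact}
Let $\mu,\nu\in\PP_2(\Rd)$ be an irreducible pair, let $M$ be a martingale from $\mu$ to $\nu$, and put $\kappa=\Law(M_0,M_1)$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $M$ is stretched Brownian motion.
\item $M$ is a Bass martingale, and there are Lipschitz convex functions $f_n$ which converge to $\psi=v^*$ pointwise on $I$ and satisfy $D_\kappa(f_n)\to D_\kappa(\psi)$.
\item $M$ is a Bass martingale, and $D_\pi(\psi)\le D_\kappa(\psi)$ for all $\pi\in\MT(\mu,\nu)$.
\end{enumerate}
\end{theorem}

Condition (2) refers to $M$ alone, and we use it to prove optimality. We use (3) to disprove optimality. This leads to the two explicit criteria which are our main results.

\subsection{An integral test for the Bass measure}

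Write $T_\alpha(R):=\alpha(\{|a|>R\})$. For a non-increasing function $T\colon[1,\infty)\to[0,1]$ put
\[
\II_p(T):=\int_1^\infty\frac{dR}{R^{p+1}\,T(R)^{p-1}}\quad(1<p<\infty),\qquad
\II_\infty(T):=\int_1^\infty\frac{dR}{R\,\big(R\,T(R)\big)^{(d+1)/2}},
\]
with the convention $1/0=\infty$.

\begin{theorem}\label{thm:test}
Let $1<p\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item Every Bass martingale in $L^p$ with $\II_p(T_\alpha)=\infty$ is optimal.
\item Let $d\ge2$ and let $T$ be non-increasing with $\II_p(T)<\infty$. If $p=\infty$, assume also that $R\,T(R)$ is non-decreasing. Then there is a non-optimal Bass martingale in $L^p$ with $T_\alpha(R)\le T(R)$ for all large $R$.
\end{enumerate}
\end{theorem}

For example, let $d\ge2$. In the square-integrable setting of \cite{BBST},
\[
T_\alpha(R)=O\big(R^{-2}(\log R)^\beta\big)\quad\text{guarantees optimality if and only if}\quad\beta\le1 .
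\]
For compactly supported marginals,
\[
T_\alpha(R)=O\big(R^{-1}(\log R)^\beta\big)\quad\text{guarantees optimality if and only if}\quad\beta\le\frac2{d+1}.
\]
The exponent $(d+1)/2$ comes from convex geometry. It governs the Hausdorff distances between consecutive members of a bounded increasing sequence of convex sets.

The test decides which tail bounds force optimality. An individual Bass martingale with a heavier tail can still be optimal, for instance when $\nu$ has finite support. We do not know whether the monotonicity assumption for $p=\infty$ in (ii) can be dropped.

\subsection{A criterion in terms of the marginals}

In applications the marginals are given and the Bass measure is unknown. The next result needs no information about the latter.

\begin{theorem}\label{thm:marg}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\mu,\nu\in\PP_p(\Rd)$ for some $p>1$, and suppose that $\mu\le\nu$, as measures, outside a compact subset of $I$. Then every Bass martingale from $\mu$ to $\nu$ is optimal. In particular, for irreducible pairs in $\PP_2(\Rd)$ with this property, \eqref{equiv} holds and the Bass martingale is unique in law.
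\item For every $d\ge2$ and $\theta>1$ there is an irreducible pair $\mu,\nu\in\PP_2(\Rd)$ with $\mu\le\theta\nu$ on $\Rd$ which is joined by a non-optimal Bass martingale.
\end{enumerate}
\end{theorem}

Part (i) applies to Gaussian laws with a common mean and covariances $0<\Sigma_0<\Sigma_1$. It also applies to the marginals of a non-degenerate multi-asset Black--Scholes model at two times $0<s<t$. In both cases $d\mu/d\nu$ tends to zero as one leaves the compact subsets of $I$, while $\mu$ has full support in $I$. For instance, Brownian motion is the only Bass martingale from $N(0,I_d)$ to $N(0,2I_d)$.

\subsection{Literature}

Bass martingales go back to \cite{Ba83}. Stretched Brownian motion was introduced in \cite{BBHK}, where \eqref{equiv} is obtained for $d=1$. The existence half of \cite{BBST} has been extended to reducible pairs \cite{ScTs}, to moments of order $p>1$ \cite{HJLOP}, and to non-Gaussian reference laws, see \cite{AcMa} and \cite[Section 17]{Er}.

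The closest work is \cite{BHP}. It identifies the dependence of $D_\pi(\psi)$ on $\pi$ as the obstruction to optimality. Our identity \eqref{gap} is taken from there, and the equivalence of (1) and (3) in Theorem \ref{thm:exact} is close to the relaxed duality formulated there. The staircase subdivision in Subsection \ref{sec:stair} is of the same kind as the one in their example. To our knowledge, Theorems \ref{thm:test} and \ref{thm:marg} are new.

On the line, Jensen gaps do not depend on the coupling \cite{BeJu,BNT}. Extending $\int f\,d(\nu-\mu)$ by approximation is a device of \cite{BNT,DMT}. The convergence of dual optimizing sequences, on which condition (2) rests, is studied in \cite[Section 7]{BBST} and \cite{ScSi}. The hypothesis of Theorem \ref{thm:marg}(i) resembles the dispersion assumption of \cite{HoNe}. The proof of Lemma \ref{lem:nested} uses the projection onto a surrounding sphere familiar from \cite{Du74,BrIv}. Nested planar convex sets with non-summable Hausdorff distances appear in \cite{BDLM}.

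\subsection{Structure of the paper}

Section \ref{sec:not} fixes notation. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, and the first parts of Theorems \ref{thm:test} and \ref{thm:marg} in Section \ref{sec:pos}. Section \ref{sec:chain} turns certain polyhedral convex functions into non-optimal Bass martingales. Section \ref{sec:neg} constructs these functions and proves the second parts. Two auxiliary lemmas are proved in Appendix \ref{app}.

\section{Definitions and notation}\label{sec:not}

\begin{itemize}
\item $\PP_p(\Rd)$ is the set of probability measures with finite $p$-th moment. The set $\MT(\mu,\nu)$ consists of the couplings $\pi=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$ for which $\pi_x$ has barycenter $x$.
\item $\MCov(\varrho,\gamma)$ is the supremum of $\E\ip YZ$ over $Y\sim\varrho$ and $Z\sim\gamma$. The translate of $\gamma$ with mean $a$ is $\gamma_a$. The image of a measure $\varrho$ under a map $F$ is $F(\varrho)$.
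\item $f^*$ is the convex conjugate of $f$, and $f^C:=(f^**\gamma)^*$. By Jensen's inequality, $f^C\le f$.
\item Potentials are normalized by $v(0)=0$ in Sections \ref{sec:exact} and \ref{sec:pos}, so that $\psi=v^*\ge0$.
\item $d_H$ is the Hausdorff distance, and $\chi:=(d+1)/2$.
\item $A\lesssim A'$ means $A\le CA'$ with a constant $C>0$ independent of the running indices and points. We write $A\asymp A'$ if $A\lesssim A'\lesssim A$.
\end{itemize}

We assume that $\supp\nu$ affinely spans $\Rd$, so that $I$ is open. This is no restriction. A Bass martingale with values in a proper affine subspace is a Bass martingale in that subspace, driven by the projection of $B$. The projection can only decrease $T_\alpha$. Moreover, if $\II_\infty(T)$ converges in some dimension, then $R\,T(R)\to\infty$, so it converges in all higher dimensions.

\section{Jensen gaps and the proof of Theorem \ref{thm:exact}}\label{sec:exact}

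Let $f$ be a proper convex function and let $\varrho\in\PP_p(\Rd)$ have barycenter $x$. Integrating $\ip y{b+z}\le f(y)+f^*(b+z)$ and optimizing over $b$ gives
\begin{equation}\label{fenchel}
\MCov(\varrho,\gamma)\le\int f\,d\varrho-f^C(x).
\end{equation}
We shall use the duality formula
\begin{equation}\label{duality}
P(\mu,\nu)=\inf\Big\{\int f\,d\nu-\int f^C\,d\mu\ :\ f\in L^1(\nu)\text{ convex}\Big\}
\end{equation}
for irreducible pairs in $\PP_p(\Rd)$. It is \cite[Theorem 1.4]{BBST} for $p\ge2$. For $1<p<2$ see \cite[Section 2.2 and Appendix]{HJLOP}.

In this section and the next, $M$ is a Bass martingale in $L^p$ from $\mu$ to $\nu$, with associated $v,\alpha,\psi,\kappa$. The following facts are known for $p=2$, see \cite[Section 6]{BBST} and \cite[Proposition 2.1]{BHP}. A proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
We have $I=\operatorname{int}\dom\psi$ and $\mu(I)=1$, and $B_0$ is a function of $M_0$. For almost every value $(a,x)$ of $(B_0,M_0)$, the measure $\kappa_x=\nabla v(\gamma_a)$ is equivalent to $\nu$, and
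\[
\psi^C(x)=\ip ax-(v*\gamma)(a),\qquad
\MCov(\kappa_x,\gamma)=\int\ip z{\nabla v(a+z)}\,\gamma(dz)=\int\psi\,d\kappa_x-\psi^C(x).
\]
\end{lemma}

In particular $(\mu,\nu)$ is irreducible. Together with \eqref{fenchel}, the lemma shows that for every $\pi\in\MT(\mu,\nu)$,
\begin{equation}\label{gap}
J(\pi)\le D_\pi(\psi)+\int(\psi-\psi^C)\,d\mu,\qquad
J(\kappa)=D_\kappa(\psi)+\int(\psi-\psi^C)\,d\mu .
\end{equation}
Both terms in the last sum are non-negative, hence finite.

\begin{proposition}\label{prop:exact}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $M$ is optimal.
\item There are Lipschitz convex functions $f_n$ with $f_n\to\psi$ pointwise on $I$ and
\[
\limsup_n\int f_n\,d(\nu-\mu)\le D_\kappa(\psi).
\]
\item $D_\pi(\psi)\le D_\kappa(\psi)$ for all $\pi\in\MT(\mu,\nu)$.
\end{enumerate}
Any sequence as in (b) satisfies $D_\kappa(f_n)\to D_\kappa(\psi)$.
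\end{proposition}

\begin{proof}
``(b) $\Rightarrow$ (c)'': Let $y\in\overline I$, $y'\in I$ and $y_t=(1-t)y+ty'$ for $0<t<1$. By convexity,
\[
(1-t)\liminf_nf_n(y)\ge\psi(y_t)-t\psi(y').
\]
Letting $t\downarrow0$ gives $\liminf_nf_n\ge\psi$ on $\overline I$. The $f_n$ are uniformly bounded near $y'$, so they have a common lower bound $-C(1+|\cdot|)$. We apply Fatou's lemma first under $\pi_x$, and then under $\mu$ to the non-negative functions $\int f_n\,d\pi_x-f_n(x)$. This yields
\[
D_\pi(\psi)\le\liminf_nD_\pi(f_n)=\liminf_n\int f_n\,d(\nu-\mu).
\]
Hence (c) holds. The choice $\pi=\kappa$ gives the last assertion.

``(c) $\Rightarrow$ (a)'' follows from \eqref{gap}.

``(a) $\Rightarrow$ (b)'': Take a minimizing sequence $(f_n)$ in \eqref{duality}. We may assume that $f_n=w_n^*$, where $w_n:=f_n^*$. We are free to add affine functions to $f_n$ and to pass to subsequences. By (a), the non-negative functions
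\[
x\mapsto\int f_n\,d\kappa_x-f_n^C(x)-\MCov(\kappa_x,\gamma)
\]
tend to zero in $L^1(\mu)$. Along a subsequence they therefore tend to zero at some $x$, with $(a,x)$ as in Lemma \ref{lem:basic}. Adding a linear function to $f_n$ translates $w_n$, so we can arrange that
\[
(w_n*\gamma)(a)-\ip ax\le-f_n^C(x)+1/n.
\]
Then the functions
\[
\epsilon_n(z):=f_n(\nabla v(z))+w_n(z)-\ip z{\nabla v(z)}\ge0
\]
tend to zero in $L^1(\gamma_a)$. In particular $w_n$ is finite a.e., hence everywhere. Along a subsequence, $\epsilon_n\to0$ on a set $\Omega$ of full Lebesgue measure. For $z\in\Omega$ and all $z'$,
\[
w_n(z')\ge w_n(z)+\ip{\nabla v(z)}{z'-z}-\epsilon_n(z).
\]
Normalize $w_n(z_0)=v(z_0)$ for some $z_0\in\Omega$. The last inequality shows that $(w_n)$ is pointwise bounded on $\Omega$. By \cite[Theorem 10.9]{Ro70}, a subsequence converges locally uniformly to a convex function $w$. As $\nabla v(z)\in\partial w(z)$ on $\Omega$, we have $w=v$.

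Now let $y\in I$. The function $v-\ip y\cdot$ is coercive. By convexity there are $c,C>0$ such that, for large $n$,
\[
w_n*\gamma-\ip y\cdot\ \ge\ w_n-\ip y\cdot\ \ge\ c|\cdot|-C .
\]
It follows that the maximizers in $f_n(y)=\sup_z(\ip yz-w_n(z))$ stay bounded, and that $f_n(y)\to\psi(y)$. Fatou's lemma gives $\liminf_n(w_n*\gamma)(b_n)\ge(v*\gamma)(b)$ whenever $b_n\to b$. With the same coercivity bound, this implies $\limsup_nf_n^C(y)\le\psi^C(y)$. Applying Fatou's lemma to $f_n-f_n^C\ge0$ and using \eqref{gap}, we obtain
\[
\limsup_n\int f_n\,d(\nu-\mu)=J(\kappa)-\liminf_n\int(f_n-f_n^C)\,d\mu\le D_\kappa(\psi).
\]
Finally, replace $f_n$ by the Lipschitz function $\sup_{|z|\le R_n}(\ip\cdot z-w_n(z))$. If $R_n\to\infty$ fast enough, this changes $\int f_n\,d(\nu-\mu)$ by at most $1/n$, by monotone convergence. The convergence on $I$ is preserved because the maximizers stay bounded.
\end{proof}

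\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \cite[Corollary 7.7]{BBST}, stretched Brownian motion between irreducible marginals in $\PP_2(\Rd)$ is a Bass martingale. The theorem now follows from Proposition \ref{prop:exact}.
\end{proof}

\section{Proof of the first parts of Theorems \ref{thm:test} and \ref{thm:marg}}\label{sec:pos}

We verify condition (b) with the truncations
\[
\psi_R(y):=\sup_{|z|\le R}\big(\ip yz-v(z)\big).
\]
They are convex and $R$-Lipschitz, and $0\le\psi_R\uparrow\psi$ as $R\to\infty$.

\begin{lemma}\label{lem:flux}
If $M$ is not optimal, there is $c>0$ such that for all large $R$,
\begin{equation}\label{flux}
\E\big[\psi_R(M_1)-\psi_R(M_0);\ |B_0|>R\big]\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Let $j_R(x):=\int\psi_R\,d\kappa_x-\psi_R(x)\ge0$, and let $(a,x)$ be as in Lemma \ref{lem:basic}. If $|a|\le R$, then
\[
\psi_R(x)\ge\ip ax-v(a)\ge\ip ax-(v*\gamma)(a)=\psi^C(x),
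\]
so that $j_R(x)\le\MCov(\kappa_x,\gamma)$. Dominated convergence gives $\E[j_R(M_0);|B_0|\le R]\to D_\kappa(\psi)$. The remaining part of $\int\psi_R\,d(\nu-\mu)=\E[j_R(M_0)]$ is the left-hand side of \eqref{flux}, which is non-negative. If it tended to zero along a sequence $R_n\to\infty$, Proposition \ref{prop:exact} would show that $M$ is optimal.
\end{proof}

For bounded martingales we need a geometric fact, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:nested}
If $K_0\subseteq K_1\subseteq\dots$ are non-empty compact convex subsets of a bounded set in $\Rd$, then $\sum_kd_H(K_k,K_{k+1})^{\chi}<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:test}(i)]
We assume that $M$ is not optimal and show that $\II_p(T_\alpha)<\infty$. By \eqref{flux}, $T_\alpha$ is strictly positive, so only large $R$ matter.

\emph{The case $p<\infty$.} Let $\xi$ be the non-increasing rearrangement of $|M_1-M_0|$ on $(0,1)$, and put $\xi_k:=2^k\int_0^{2^{-k}}\xi$. By Hardy's inequality, $\sum_k2^{-k}\xi_k^p<\infty$. Let $H_k$ be the set of those $R$ satisfying \eqref{flux} for which $2^{-k-1}<T_\alpha(R)\le2^{-k}$. Since $\psi_R$ is $R$-Lipschitz, every $R\in H_k$ satisfies $c\le R\,2^{-k}\xi_k$. Therefore
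\[
\int_{H_k}\frac{dR}{R^{p+1}T_\alpha(R)^{p-1}}\lesssim2^{k(p-1)}\int_{c2^k/\xi_k}^\infty\frac{dR}{R^{p+1}}\lesssim2^{-k}\xi_k^p ,
\]
and the sum over $k$ is finite.

\emph{The case $p=\infty$.} Now $v$ is Lipschitz. The compact convex sets
\[
K(R):=\conv\bigcup_{|z|\le R}\partial v(z)
\]
increase with $R$ and are uniformly bounded. Put
\[
U:=|B_0|\vee|B_1|,\qquad S(R):=\mathbb P(U>R),\qquad\Psi(R):=\sup_{K(R)}\psi .
\]
We have $M_1\in K(U)$ and $0\le\psi_R\le\Psi(R)+R\dist(\cdot,K(R))$. By \eqref{flux}, every large $R$ satisfies at least one of
\begin{equation}\label{alt}
S(R)\Psi(R)\ge c/2,\qquad R\,\E\dist(M_1,K(R))\ge c/2 .
\end{equation}
We show that each alternative contributes a finite amount to $\II_\infty(S)$.

Let $\sigma_i:=d_H(K(2^{i-1}),K(2^i))$. If $y\in\partial v(z)$, then $\psi(y)\le\psi(y')+|z||y-y'|$ for every $y'$. By convexity of $\psi$ it follows that $\Psi(2^i)\le\Psi(2^{i-1})+2^i\sigma_i$. Hence
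\[
2^{-i}\Psi(2^i)\le2^{-i}\Psi(1)+\sum_{1\le j\le i}2^{j-i}\sigma_j .
\]
This sequence is in $\ell^\chi$, by Lemma \ref{lem:nested} and Young's inequality. Thus $\int_1^\infty(\Psi(R)/R)^\chi\,dR/R<\infty$. This settles the first alternative, under which $1/(RS(R))\lesssim\Psi(R)/R$.

For the second, let $r_k:=\min\{R\ge0:S(R)\le2^{-k}\}$ and $\sigma_k':=d_H(K(r_k),K(r_{k+1}))$. If $r_k\le R<r_{k+1}$, then $S(R)>2^{-k-1}$ and
\[
\E\dist(M_1,K(R))\le\sum_{j\ge k}\sigma'_j\,\mathbb P(U>r_j)\le2^{-k}\bar\sigma_k,\qquad\bar\sigma_k:=\sum_{j\ge k}2^{k-j}\sigma'_j .
\]
Again $(\bar\sigma_k)\in\ell^\chi$. The second alternative in \eqref{alt} forces $R\gtrsim2^k/\bar\sigma_k$. Its contribution from $[r_k,r_{k+1})$ is therefore $\lesssim\bar\sigma_k^\chi$, which is summable.

Thus $\II_\infty(S)<\infty$, and in particular $RS(R)\to\infty$. Since $S(2R)\le T_\alpha(R)+\gamma(\{|z|>R\})$, we get $T_\alpha(R)\ge S(2R)/2$ for large $R$. Hence $\II_\infty(T_\alpha)<\infty$.
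\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marg}(i)]
For $t>0$, Jensen's inequality for the concave function $s\mapsto s\wedge t$ gives
\[
\int(\psi\wedge t)\,d\kappa_x-\psi(x)\wedge t\le\Big(\int\psi\,d\kappa_x\Big)\wedge t-\psi(x)\wedge t\le\int\psi\,d\kappa_x-\psi(x).
\]
Hence $\int(\psi\wedge t)\,d(\nu-\mu)\le D_\kappa(\psi)$. The negative part of $\nu-\mu$ is carried by a compact subset of $I$, on which $\psi$ is bounded. Letting $t\to\infty$, we find that $\psi\in L^1(|\nu-\mu|)$ and $\int\psi\,d(\nu-\mu)\le D_\kappa(\psi)$. By dominated convergence,
\[
\lim_{R\to\infty}\int\psi_R\,d(\nu-\mu)=\int\psi\,d(\nu-\mu)\le D_\kappa(\psi).
\]
So $M$ is optimal by Proposition \ref{prop:exact}. The last assertion follows from Theorem \ref{thm:exact} and the uniqueness of stretched Brownian motion.
\end{proof}

\section{Preparation for the proof of the second parts}\label{sec:chain}

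From now on $d\ge2$. We consider convex functions $g=\sup_n\ell_n$, with $\ell_n$ affine, in which any three consecutive faces meet along a ridge of codimension two. Splitting mass at one ridge creates a Jensen gap for $g$. The resulting error in the terminal law can be passed on to the next ridge by rearranging mass within faces, which leaves the gap unchanged. If $g$ grows geometrically, the error shrinks geometrically and disappears in the limit.

Let $e_1,\dots,e_d$ be the standard basis and $G:=\{0,e_3,\dots,e_d\}$. Let $w^\circ$ be the barycenter of $G\cup\{-e_1,-e_2\}$, and put
\[
W:=G\cup\{-e_1,\,-e_2,\,e_1+e_2,\,w^\circ\}.
\]

\begin{definition}\label{def:chain}
Let $(\ell_n)_{n\ge0}$ be affine functions and $(\Phi_n)_{n\ge1}$ affine bijections of $\Rd$. Put
\[
V_n:=\Phi_n(W),\qquad U_n:=V_{n-1}\cup V_n\cup V_{n+1},\qquad F:=\bigcup_nV_n,\qquad\delta_n:=\diam V_n,
\]
where $V_0:=\varnothing$. These data form a \emph{chain with base} $\Lambda\ge2$ if the following hold.
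\begin{enumerate}[label=(C\arabic*)]
\item For some constant $c_0>0$ and all $w\in\Rd$,
\[
(\ell_{n-1}-\ell_n)(\Phi_n(w))=c_0\Lambda^nw_1,\qquad(\ell_{n+1}-\ell_n)(\Phi_n(w))=c_0\Lambda^nw_2 .
\]
Moreover, $\ell_n-\ell_k\gtrsim\Lambda^{k\vee n}$ on $V_n$ whenever $|k-n|\ge2$.
\item The maps $\Phi_n^{-1}\circ\Phi_{n+1}$ and their inverses have uniformly bounded coefficients.
\item There are maps $\rho\colon F\to\R$ and $\rho'\colon F\to\Rd$ such that, for distinct $y,y'\in U_n$,
\[
|\rho'(y')-\rho'(y)|\lesssim1,\qquad\Delta(y,y'):=\rho(y')-\rho(y)-\ip{\rho'(y)}{y'-y}\gtrsim\delta_n .
\]
\item For some $\lambda\in(1,\Lambda)$ we have $|y|\lesssim\lambda^n$ on $V_n$.
\end{enumerate}
The chain is \emph{round} if $\Phi_n^{-1}$ has Lipschitz constant $\lesssim1/\delta_n$.
\end{definition}

It suffices to verify these conditions for large indices, because discarding finitely many terms and relabelling only changes the constants. Multiplying all $\ell_n$ by a positive constant also gives a chain. The role of $\rho$ is to make the Bass kernels charge all marked points of a face, even if the face is very thin.

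\begin{proposition}\label{prop:chain}
For every chain there is a non-optimal Bass martingale $M$ with $M_1\in F$ and Bass measure $\alpha=\sum_{n\ge N}m_n\delta_{b_n}$, where
\[
m_n=\Lambda^{-n}\quad(n>N),\qquad|b_n-\nabla\ell_n|\lesssim n .
\]
It lies in $L^p$ for every $p\in(1,\infty)$ with $\sum_n\Lambda^{-n}\max_{V_n}|y|^p<\infty$. If the chain is round and $\theta>1$ is given, one can arrange in addition that $\mu\le\theta\nu$.
\end{proposition}

By (C4), the series converges for $p$ close to $1$.

\begin{proof}
\emph{Step 1: the potential.} Let $g:=\sup_k\ell_k$ and $F_n:=\{y\in F:g(y)=\ell_n(y)\}$. By (C1),
\begin{equation}\label{local}
(g-\ell_n)(\Phi_n(w))=c_0\Lambda^n\max(0,w_1,w_2),\qquad w\in W .
\end{equation}
It also follows from (C1) that $F_n\subseteq U_n$, and that $g-\ell_n\gtrsim\Lambda^{k\vee n}$ on $V_k\setminus F_n$. The point $x_n:=\Phi_n(w^\circ)$ belongs to $F_n$.

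By (C2), $\diam U_n\asymp\delta_n\asymp\delta_{n+1}$, so $\delta_n$ decays at most exponentially. Since
\[
\Delta(y,y')+\Delta(y',y)=\ip{\rho'(y')-\rho'(y)}{y'-y},
\]
we have $\Delta(y,y')\asymp\delta_n$ for distinct $y,y'\in U_n$. Summing along the chain gives $|\rho'|\lesssim n$ and $|\rho|\lesssim n\lambda^n$ on $V_n$.

Fix $L\ge1$ and define
\[
h:=g+L\rho\quad\text{on }F,\qquad v(z):=\sup_{y\in F}\big(\ip zy-h(y)\big).
\]
For large $k$ we have $h\gtrsim\Lambda^k$ on $V_k$. By (C4), $v$ is therefore locally a maximum of finitely many affine functions. In particular $\nabla v\in F$ a.e., and $\psi:=v^*$ agrees with $h$ at every value of $\nabla v$. For $y\in F_n$ put
\[
z_{n,y}:=\nabla\ell_n+L\rho'(y),\qquad E_{n,y}(y'):=(g-\ell_n)(y')+L\Delta(y,y').
\]
A direct computation gives
\begin{equation}\label{excess}
v(z_{n,y}+u)=\ip{z_{n,y}+u}y-h(y)+\max_{y'\in F}\big(\ip u{y'-y}-E_{n,y}(y')\big).
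\end{equation}
For $n$ large, depending on $L$, the preceding estimates yield
\begin{equation}\label{Ebounds}
E_{n,y}\asymp L\delta_n\ \text{ on }F_n\setminus\{y\},\qquad E_{n,y}\gtrsim\Lambda^{k\vee n}\ \text{ on }V_k\setminus F_n,
\end{equation}
with constants independent of $L$. Consequently $\nabla v=y$ on a ball of fixed radius around $z_{n,y}$.

\emph{Step 2: the kernels.} Let $(u_n)$ be a bounded sequence in $\Rd$, and put
\[
b_n:=z_{n,x_n}+u_n,\qquad\kappa_n:=\nabla v(\gamma_{b_n}).
\]
By (C3), the points $z_{n,y}$ with $y\in F_n$ lie at bounded distance from $b_n$. Hence there is $c_1>0$ such that, for large $n$,
\begin{equation}\label{mass}
\kappa_n(\{y\})\ge c_1,\qquad y\in F_n .
\end{equation}
By \eqref{excess}, \eqref{Ebounds} and (C4), the relation $\nabla v(z_{n,x_n}+u)\in V_k\setminus F_n$ requires $|u|\gtrsim(\Lambda/\lambda)^{k\vee n}$. So $\kappa_n(V_k\setminus F_n)$ is doubly exponentially small in $k\vee n$. Thus $\kappa_n$ has moments of all orders, and for each finite $p$ and all large $n$,
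\begin{equation}\label{moment}
\int|y-x_n|^p\,\kappa_n(dy)\lesssim\delta_n^p .
\end{equation}
The constant in \eqref{moment} depends neither on $L$ nor on $(u_n)$, although the threshold for $n$ does.

Fix a large $N$, put $m_n:=\Lambda^{-n}$ for $n>N$, and let $m_N:=1-\sum_{n>N}m_n$. The Bass martingale with potential $v$ and Bass measure $\sum_{n\ge N}m_n\delta_{b_n}$ has terminal law $\nu=\sum_{n\ge N}m_n\kappa_n$. By \eqref{moment} it has the stated integrability.

\emph{Step 3: a competitor.} Consider the signed measures
\[
S_n:=(c_0\Lambda^n)^{-1}\,\Phi_n\big(\delta_{-e_1}+\delta_{-e_2}+\delta_{e_1+e_2}-3\delta_0\big).
\]
They annihilate affine functions, and $S_n(g)=1$ by \eqref{local}. The three sets
\[
\Phi_n(G\cup\{-e_2,e_1+e_2\}),\qquad\Phi_n(G\cup\{-e_1,-e_2\}),\qquad\Phi_n(G\cup\{-e_1,e_1+e_2\})
\]
are affine bases of $\Rd$, contained in $F_{n-1}$, $F_n$ and $F_{n+1}$ respectively. Given $f\colon F\to\R$, let $f^n_{n-1},f^n_n,f^n_{n+1}$ be the affine functions which interpolate $f$ on these bases. Then
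\[
f^n_{n\pm1}-f^n_n=S_n(f)\,(\ell_{n\pm1}-\ell_n).
\]
Indeed, both sides vanish on the $d$ points common to the two bases, and they agree at $\Phi_n(e_1+e_2)$. Using this identity for $n$ and for $n+1$, we get
\[
\big(S_{n+1}(f)-S_n(f)\big)(\ell_{n+1}-\ell_n)=(f^{n+1}_{n+1}-f^n_{n+1})-(f^{n+1}_n-f^n_n).
\]
Evaluate at $\Phi_n(e_2)$ and divide by $c_0\Lambda^n$. This gives
\[
S_{n+1}-S_n=\beta_{n+1}-\beta_n',
\]
where $\beta_k$ and $\beta'_k$ are signed measures on $F_k$ which annihilate affine functions. By (C2) their total variation is $\lesssim\Lambda^{-k}$.

Put $\eta_N:=S_N-\beta_N'$ and $\eta_n:=\beta_n-\beta_n'$ for $n>N$. The partial sums $\eta_N+\dots+\eta_n=S_n-\beta_n'$ tend to zero, so $\sum_n\eta_n=0$. Since $g$ is affine on each $F_n$, we have $\eta_N(g)=1$ and $\eta_n(g)=0$ for $n>N$. Furthermore $\sum_n\int|\rho|\,d|\eta_n|\lesssim\sum_nn(\lambda/\Lambda)^n<\infty$, so $\sum_n\eta_n(\rho)=0$. Altogether,
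\[
\sum_{n\ge N}\eta_n(\psi)=\sum_{n\ge N}\eta_n(h)=1,
\]
and the series converges absolutely.

By \eqref{mass}, $|\eta_n|\lesssim m_n\kappa_n$ for $n>N$. The same holds for $n=N$, since $\eta_N$ is carried by $F_N\cup F_{N+1}$, whose points are atoms of $\kappa_N$ by Step 1. For small $\varepsilon>0$, each $\kappa_n+\varepsilon\eta_n/m_n$ is therefore a probability measure with the same barycenter as $\kappa_n$. These kernels define a coupling $\pi\in\MT(\mu,\nu)$ with
\[
D_\pi(\psi)=D_\kappa(\psi)+\varepsilon .
\]
By Proposition \ref{prop:exact}, $M$ is not optimal. Taking $L=1$ and $u_n=0$ proves the first assertion.

\emph{Step 4: round chains.} If the chain is round, $\conv F_n$ contains a ball of radius $\gtrsim\delta_n$ around $x_n$. By \eqref{Ebounds}, the convex function
\[
H_n(u):=\max_{y\in F}\big(\ip u{y-x_n}-E_{n,x_n}(y)\big)
\]
satisfies $H_n\ge H_n(0)=0$ and $H_n(u)\ge\delta_n(c|u|-CL)$ for large $n$. By \eqref{excess}, $\nabla H_n(u)=\nabla v(z_{n,x_n}+u)-x_n$. From $H_n(u)\le\ip u{\nabla H_n(u)}$ and \eqref{moment} with $u_n=0$, we obtain $(H_n*\gamma)(0)\lesssim\delta_n$. As $H_n*\gamma\ge H_n$, the function $H_n*\gamma$ has a minimizer $u_n$ with $|u_n|\lesssim L$. We use this sequence in Step 2. The first-order condition says that $\kappa_n$ has barycenter $x_n$.

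Let $Z\sim\gamma$ and $Y=\nabla v(b_n+Z)$. Since $H_n\ge0$, we have $E_{n,x_n}(Y)\le\ip{u_n+Z}{Y-x_n}$. By \eqref{Ebounds} and \eqref{moment}, for large $n$,
\[
L\delta_n\,\mathbb P(Y\ne x_n)\lesssim\E[E_{n,x_n}(Y)]\le\E\ip Z{Y-x_n}\lesssim\delta_n,
\]
with constants independent of $L$. Choosing first $L$ and then $N$ large, we get $\kappa_n(\{x_n\})\ge1/\theta$ for all $n\ge N$. Hence $\mu=\sum_nm_n\delta_{x_n}\le\theta\nu$.
\end{proof}

\section{Proof of the second parts of Theorems \ref{thm:test} and \ref{thm:marg}}\label{sec:neg}

\subsection{Outline}

A face of width $s_n$ on which $\ell_n$ varies by $\Lambda^n$ has slope $\Lambda^n/s_n$. A light tail of $\alpha$ thus requires wide faces, and the integrability of $M_1$ limits their width. The next two propositions attain this limit.

\begin{proposition}\label{prop:stair}
Let $1<p<\infty$ and let $s_n>0$ satisfy $\sum_n2^{-n}s_n^p<\infty$. There is a round chain with base $2$ such that $|\nabla\ell_n|\lesssim2^n/s_n$ and $\sum_n2^{-n}\max_{V_n}|y|^p<\infty$.
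\end{proposition}

\begin{proposition}\label{prop:spiral}
There is an absolute constant $\Lambda>2$ with the following property. If $(s_n)$ is positive and non-increasing with $\sum_ns_n^\chi<\infty$, then there is a chain with base $\Lambda$ such that $|\nabla\ell_n|\lesssim\Lambda^n/s_n$ and $F$ is bounded.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:test}(ii) and \ref{thm:marg}(ii)]
Theorem \ref{thm:marg}(ii) follows from Proposition \ref{prop:stair} with $p=2$ and $s_n=1$, together with Proposition \ref{prop:chain}. The pair is irreducible by Lemma \ref{lem:basic}.

For Theorem \ref{thm:test}(ii) we may replace $T$ by $T(R)\wedge R^{-1/2}$, so that $T\to0$. Take $\Lambda=2$ if $p<\infty$, and $\Lambda$ as in Proposition \ref{prop:spiral} otherwise. For large $n$ let
\[
r_n:=\sup\{R:T(R)\ge\Lambda^{1-n}\},\qquad s_n:=\Lambda^n/r_n .
\]
If $R>r_n$, then $\Lambda^{n-1}<1/T(R)$. Hence, for $a,b>0$,
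\[
\sum_n\Lambda^{nb}r_n^{-a}=a\int_1^\infty\Big(\sum_{n:\,r_n<R}\Lambda^{nb}\Big)\frac{dR}{R^{a+1}}\lesssim\int_1^\infty\frac{dR}{R^{a+1}T(R)^b}.
\]
For $p<\infty$, the choice $(a,b)=(p,p-1)$ gives $\sum_n2^{-n}s_n^p<\infty$. For $p=\infty$, the choice $a=b=\chi$ gives $\sum_ns_n^\chi<\infty$. In this case the two monotonicity assumptions make $T$ continuous, and $s_n=\Lambda/(r_nT(r_n))$ is non-increasing. In both cases $r_n$ grows at least exponentially.

Take the chain of Proposition \ref{prop:stair} or \ref{prop:spiral}, and multiply the $\ell_n$ by a constant so that $|\nabla\ell_n|\le r_n/2$. Proposition \ref{prop:chain} gives a non-optimal Bass martingale in $L^p$ with $|b_n|\le r_n$ for large $n$. Let $R$ be large, and let $n$ be the least index with $|b_n|>R$. Then $R<r_n$, and
\[
T_\alpha(R)\le\sum_{k\ge n}\Lambda^{-k}\le\Lambda^{1-n}\le T(R).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:stair}}\label{sec:stair}

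Choose $1<\lambda_1<2^{1/p}<\lambda_2<2$ and replace $s_n$ by the larger number
\[
\sum_{k\le n}\lambda_1^{n-k}s_k+\sum_{k>n}\lambda_2^{n-k}s_k .
\]
By Young's inequality we still have $\sum_n2^{-n}s_n^p<\infty$, and now $\lambda_1\le s_{n+1}/s_n\le\lambda_2$. Put $R_n:=2^n/s_n$, so that $1<2/\lambda_2\le R_{n+1}/R_n\le2$.

Let $\hat e_n$ be $e_1$ for odd $n$ and $e_2$ for even $n$. Define points $t_n\in\Rd$ as follows. The last $d-2$ coordinates of $t_n$ equal $s_n$. The first two coordinates start from $(s_0,s_0)$, and their increment from $t_n$ to $t_{n+1}$ is
\[
2^n\Big(\frac{\hat e_n}{R_n}+\frac{\hat e_{n+1}}{R_{n+1}}\Big).
\]
All coordinates of $t_n$ and of $t_{n+1}-t_n$ are $\asymp s_n$. Put
\[
\ell_n(y):=2^n+R_n\ip{\hat e_n}{y-t_n}.
\]
Then $\ell_k(t_{j+1})-\ell_k(t_j)=2^jR_k/R_{j'}$, where $j'\in\{j,j+1\}$ has the parity of $k$. For some $c>0$, the ratio $R_k/R_{j'}$ is at least $1+c$ if $j\le k-2$, equals $1$ if $j\in\{k-1,k\}$, and is at most $1-c$ if $j\ge k+1$. Summing over $j$ gives
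\begin{equation}\label{stair}
\ell_k(t_n)=2^n\quad\text{if }|k-n|\le1,\qquad2^n-\ell_k(t_n)\gtrsim2^{k\vee n}\quad\text{if }|k-n|\ge2 .
\end{equation}

The vectors $\nabla(\ell_{n\pm1}-\ell_n)$ have length $\asymp R_n$ and span a parallelogram of area $R_n(R_{n+1}-R_{n-1})\asymp R_n^2$. We can therefore define $w=\Phi_n^{-1}(y)$ by the two identities in (C1) and by $w_j=(y_j-s_n)/(c_0s_n)$ for $j\ge3$. Then $\Phi_n(0)=t_n$ and $|\Phi_n(w)-\Phi_n(w')|\asymp c_0s_n|w-w'|$, with constants independent of $c_0$. This gives (C2), (C4), roundness, and the required summability.

Since $R_ks_n\le2^{k\vee n}$ for all $k$ and $n$, the inequality in (C1) follows from \eqref{stair} if $c_0$ is small. For small $c_0$, the points of $U_n$ also have mutual distances $\asymp s_n$, and all their coordinates are $\asymp s_n$. The function $\rho(y):=\sum_jy_j\log y_j$ has Hessian $\asymp s_n^{-1}I_d$ on $\conv U_n$. So (C3) holds with $\rho'=\nabla\rho$. \qed

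\subsection{Proof of Proposition \ref{prop:spiral}}

The faces will lie in caps of depth about $s_n$ and radius about $\sqrt{s_n}$, placed along a spiral. About $s^{-(d-1)/2}$ caps of depth $s$ fit on a sphere before its radius has to grow by $s$. Each cap therefore costs $s^{\chi}$.

\subsubsection*{Step 1: a periodic model}
For $k\in\mathbb Z$ let $(j_k,o_k):=(k,0)$ if $k$ is even, and $(j_k,o_k):=(k-2,9)$ if $k$ is odd. Put
\[
q_k(\xi):=(\xi-j_k)^2+o_k,\qquad L_k(\xi,\zeta):=\Lambda^k\big(\zeta+\xi^2-q_k(\xi)\big).
\]
The functions $L_k$ are affine on $\R^2$. The parabolas satisfy
\begin{align*}
\text{at }\xi=-5:&\qquad q_{-1}=13,\quad q_0=q_1=25,\quad q_k\ge45\ \ (k\ge2),\\
\text{at }\xi=-1:&\qquad q_0=1,\quad q_1=q_2=9,\quad q_k\ge13\ \ (k\ge3).
\end{align*}
The equations $L_{n-1}=L_n=L_{n+1}$ can be written as
\[
\zeta+\xi^2-q_{n}=\Lambda^{-1}(\zeta+\xi^2-q_{n-1}),\qquad\zeta+\xi^2-q_{n+1}=\Lambda^{-2}(\zeta+\xi^2-q_{n-1}).
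\]
This linear system is non-degenerate for $\Lambda^{-1}=0$. For large $\Lambda$ it therefore has a unique solution $P_n$, close to the point where $\zeta+\xi^2=q_n=q_{n+1}$. In view of the values above and of $q_k\ge0$, we can fix $\Lambda>2$ so that, for $n\in\{0,1\}$, the following hold in a neighbourhood of $P_n$:
\begin{equation}\label{model}
L_n\ge7\Lambda^{n-1},\qquad L_k\le26\Lambda^k\le\Lambda^{n-1}\ \ (k\le n-2),\qquad L_k\le-3\Lambda^k\ \ (k\ge n+2).
\end{equation}
We may also assume that the $\xi$-coordinates of $P_{-1},P_0,P_1,P_2$ are within $1/4$ of $-3,-5,-1,-3$.

\subsubsection*{Step 2: the spiral}
Let $n_k:=\#\{n:s_n>4^{-k}\}$. Then $\sum_kn_k2^{-k(d+1)}\lesssim\sum_ns_n^\chi<\infty$. We define a path $\tau\mapsto(z(\tau),b(\tau))$ in $[0,1]^{d-2}\times[0,\infty)$, starting at the origin, by concatenating \emph{sweeps}.

A sweep of order $k$ has two parts. First $b$ rests, while $z$ runs row by row through the grid of mesh $2^{-k}$ in the cube. It goes from a corner to a corner, visits each grid point once, and spends unit time on each edge. Then $z$ rests for one unit of time, while $b$ increases linearly by $4^{-k}$. For $d=2$ only the second part is present.

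For $k=1,2,\dots$ in turn we perform $1+\lceil2^{-k(d-1)}n_{k+1}\rceil$ sweeps of order $k$. By the summability above, $b$ is bounded. Let $\sigma(\tau):=2^{-k}$ during the sweeps of order $k$, except that in the last unit of time of the last such sweep $\sigma$ decreases linearly to $2^{-k-1}$. Define
\[
\Gamma(\tau):=\big(r(\tau)\cos2\pi\tau,\ r(\tau)\sin2\pi\tau,\ z(\tau)\big),\qquad r:=\sqrt{d+b-|z|^2}\asymp1 .
\]
Then $|\Gamma|^2=d+b$ is non-decreasing and bounded. For $\tau<\tau'$ we have
\begin{equation}\label{sep}
b(\tau')-b(\tau)+|\Gamma(\tau')-\Gamma(\tau)|^2\gtrsim\min\{\tau'-\tau,\sigma(\tau)\}^2 .
\end{equation}
If $\tau'-\tau\le1/2$, this follows from the rotation in the first two coordinates. Suppose that $\tau'-\tau>1/2$ and that $\tau$ lies in a sweep of order $k$. During this sweep and the next, $(2^kz,4^kb)$ moves with speed at least $1/4$ along a self-avoiding path in the lattice $\frac14\mathbb Z^{d-1}$. So its positions at times $\tau$ and $\tau'$ are a fixed distance apart if $\tau'$ belongs to these two sweeps. If $\tau'$ is later, then $b(\tau')-b(\tau)\ge4^{-k-1}$. This proves \eqref{sep}.

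Let $\vartheta\in(0,1)$ be a small constant, chosen in Step 3. Put
\[
\tau_0:=0,\qquad\tau_{n+1}:=\tau_n+\vartheta\sigma(\tau_n),\qquad\Gamma_n:=\Gamma(\tau_n),\qquad\varepsilon_n:=2\pi r(\tau_n)\,\vartheta\sigma(\tau_n).
\]
A sweep of order $k$ lasts at least $2^{k(d-2)}$ units of time. So the sweeps of order $k$ contain more than $n_{k+1}$ of the times $\tau_n$. If $\tau_n$ lies in a sweep of order $k+1$, then $n>n_{k+1}$, and monotonicity gives $s_n\le4^{-k-1}$. Hence $s_n\lesssim\varepsilon_n^2$. For large $n$ define
\[
\ell_n(y):=\Lambda^n\Big(\frac{2\ip{\Gamma_{j_n}}{y-\Gamma_{j_n}}}{\varepsilon_n^2}-o_n\Big)
=\Lambda^n\Big(\frac{|y|^2-|\Gamma_{j_n}|^2-|y-\Gamma_{j_n}|^2}{\varepsilon_n^2}-o_n\Big).
\]
Then $|\nabla\ell_n|\lesssim\Lambda^n/s_n$, as required.

\subsubsection*{Step 3: conditions (C1), (C2) and (C4)}
For even $m$ let $t_m:=(-\sin2\pi\tau_m,\cos2\pi\tau_m,0)$, a unit vector orthogonal to $\Gamma_m$. Introduce coordinates $(\xi,\zeta,\omega)$ by
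\[
y=\Gamma_m+\varepsilon_m(\xi t_m+\omega)+\varepsilon_m^2\,\zeta\,\frac{\Gamma_m}{2|\Gamma_m|^2},\qquad\omega\in\{t_m,\Gamma_m\}^\perp\cong\R^{d-2}.
\]
We have $|\dot z|\lesssim\sigma$, $|\dot b|\lesssim\sigma^2$, $|\dot\sigma|\lesssim\sigma$ and $\sigma\to0$. Therefore, for fixed $j\in\mathbb Z$ and $m\to\infty$,
\[
\frac{\varepsilon_{m+j}}{\varepsilon_m}\to1,\qquad\Gamma_{m+j}=\Gamma_m+j\varepsilon_mt_m+o(\varepsilon_m),\qquad|\Gamma_{m+j}|^2=|\Gamma_m|^2+o(\varepsilon_m^2).
\]
Inserting this into the second formula for $\ell_n$, we obtain in these coordinates
\begin{equation}\label{limit}
\Lambda^{-m}\ell_{m+k}\to L_k(\xi,\zeta)\qquad\text{locally uniformly, for each }k\in\mathbb Z .
\end{equation}

For $n\in\{m,m+1\}$ define $w=\Phi_n^{-1}(y)$ by the two identities in (C1) and by $(w_3,\dots,w_d)=\omega/c_0$. By \eqref{limit}, in the coordinates $(\xi,\zeta,\omega)$ the maps $\Phi_m$ and $\Phi_{m+1}$ converge to affine bijections which send $0$ to $(P_0,0)$ and $(P_1,0)$. We choose $c_0$ so small that the limiting images of $W$ lie within $1/4$ of these points, and inside the neighbourhoods where \eqref{model} holds.

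The $\zeta$-coordinate attached to $m+2$ is $\Lambda^{-m-2}\ell_{m+2}$. By \eqref{limit}, the change of coordinates from $m$ to $m+2$ has bounded coefficients, and likewise for its inverse. This gives (C2). For large $m$ and $y\in V_m\cup V_{m+1}$ we have
\begin{equation}\label{near}
|y-\Gamma_m|^2+\big||y|^2-|\Gamma_m|^2\big|\le C\varepsilon_m^2,
\end{equation}
with $C$ independent of $\vartheta$. In particular $F$ is bounded, which gives (C4).

It remains to prove the inequality in (C1). Let $n\in\{m,m+1\}$ and $y\in V_n$, with $m$ large. By \eqref{model} and \eqref{limit}, $\ell_n(y)\ge6\Lambda^{n-1}$. Let $K\ge2+2/\vartheta$ be an integer.

If $k\ge m+K$, then $\tau_{j_k}-\tau_m\ge\sigma(\tau_m)$. By \eqref{sep} and \eqref{near},
\[
|\Gamma_{j_k}|^2-|y|^2+|y-\Gamma_{j_k}|^2\ge b(\tau_{j_k})-b(\tau_m)+\tfrac12|\Gamma_{j_k}-\Gamma_m|^2-C\varepsilon_m^2\ge c\,\sigma(\tau_m)^2-C\varepsilon_m^2,
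\]
with $c>0$ independent of $\vartheta$. We fix $\vartheta$ so small that the right-hand side is at least $\varepsilon_m^2$. As $\varepsilon_k\lesssim\varepsilon_m$, it follows that $-\ell_k(y)\gtrsim\Lambda^k$.

If $k\le m-K$, then
\[
\ell_k(y)\le\Lambda^k\varepsilon_k^{-2}\big(C\varepsilon_m^2+b(\tau_m)-b(\tau_{j_k})\big)\lesssim\Lambda^k(m-k).
\]
We fix $K$ so large that this is at most $\Lambda^{n-1}$.

For the finitely many remaining values of $k-m$, the required inequality follows from \eqref{model} and \eqref{limit}. This proves (C1).

\subsubsection*{Step 4: condition (C3)}
We have $\delta_n\asymp\varepsilon_n$, and we claim that distinct points of $U_n$ are at distance $\asymp\varepsilon_n$. For points in different sets $V_k$ this holds because the $\xi$-coordinates of any three consecutive $P_k$ are separated. Within one set $V_k$, note that in the limit the direction of the $\zeta$-axis corresponds to the direction $-e_1+\Lambda e_2$ in the variable $w$. Since $\Lambda>2$, no two points of $W$ differ by a multiple of this vector. Their images therefore have different limiting coordinates $(\xi,\omega)$, which proves the claim. Together with (C1), it also shows that the sets $V_n$ are pairwise disjoint.

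Define quadratic polynomials $\rho_n$ with Hessian $2\varepsilon_n^{-1}I_d$ by
\[
\rho_0(y):=\varepsilon_0^{-1}|y|^2,\qquad\rho_{n+1}(y):=\rho_n(y)+(\varepsilon_{n+1}^{-1}-\varepsilon_n^{-1})\,|y-\Gamma_n|^2 .
\]
On $V_n$ put $\rho:=\rho_n$ and $\rho':=\nabla\rho_n$. Since $\varepsilon_{n+1}/\varepsilon_n\to1$, on $U_n$ we have $\rho=\rho_n+o(\varepsilon_n)$ and $\rho'=\nabla\rho_n+o(1)$. For distinct $y,y'\in U_n$ and large $n$, this gives $|\rho'(y')-\rho'(y)|\lesssim1$ and
\[
\Delta(y,y')=\varepsilon_n^{-1}|y'-y|^2+o(\varepsilon_n)\gtrsim\delta_n .
\]
So (C3) holds, and the proof is complete. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:basic} and \ref{lem:nested}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The convex set $\dom\psi$ carries $\nu$, so it contains $I$. Conversely, $\nabla v\in\overline I$ a.e.\ implies $v(z)\le\sup_{y\in I}\ip yz$, so that $\psi=\infty$ outside $\overline I$. Hence $I=\operatorname{int}\dom\psi$.

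For $\alpha$-a.e.\ $a$ we have $\nabla v\in L^p(\gamma_a)$, and then $v\in L^1(\gamma_a)$ by convexity. As $\gamma_a$ and $\alpha*\gamma$ are equivalent, so are $\nabla v(\gamma_a)$ and $\nu$. The barycenter $x$ of $\nabla v(\gamma_a)$ therefore lies in $I$.

Suppose that two such points $a\ne a'$ give the same barycenter. Then the non-negative function $z\mapsto\ip{\nabla v(a+z)-\nabla v(a'+z)}{a-a'}$ vanishes a.e. Along almost every line parallel to $a-a'$, the derivative of $v$ is thus monotone and periodic, hence constant. By convexity the constant is the same for all these lines. Then $\nu$ is carried by a hyperplane, which we have excluded. So $M_0$ determines $B_0$, and $\kappa_x=\nabla v(\gamma_a)$.

Finally, integrating Fenchel's equality at $a+z$ gives
\[
\int\ip z{\nabla v(a+z)}\,\gamma(dz)=\int\psi\,d\kappa_x+(v*\gamma)(a)-\ip ax\ge\int\psi\,d\kappa_x-\psi^C(x).
\]
The left-hand side is at most $\MCov(\kappa_x,\gamma)$, and by \eqref{fenchel} the right-hand side is at least $\MCov(\kappa_x,\gamma)$. So equality holds throughout.
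\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nested}]
We may assume that all $K_k$ lie in the unit ball. Let $\Sigma$ be the sphere of radius $3$, and put
\[
\sigma_k:=d_H(K_k,K_{k+1})\le2,\qquad g_k:=\dist(\cdot,K_k)-\dist(\cdot,K_{k+1}).
\]
Then $0\le g_k\le\sigma_k$ on $\Rd$. On $\{|w|\ge2\}$ both distance functions have $1$-Lipschitz gradients.

Suppose that $\sigma_k>0$. Take $y\in K_{k+1}$ at distance $\sigma_k$ from $K_k$, and let $y'$ be its projection onto $K_k$. The ray from $y'$ through $y$ meets $\Sigma$ at a point $w$ whose projection onto $K_k$ is also $y'$. Thus $g_k(w)\ge|w-y'|-|w-y|=\sigma_k$. So $w$ maximizes $g_k$, and $\nabla g_k(w)=0$. It follows that $g_k\ge\sigma_k/2$ within distance $\sqrt{\sigma_k/2}$ of $w$, and therefore
\[
\int_\Sigma g_k\gtrsim\sigma_k^{1+(d-1)/2}=\sigma_k^\chi .
\]
The sum of the left-hand sides over $k$ telescopes and is finite.
\end{proof}

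\end{document}
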